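\documentclass[envcountsame,runningheads]{llncs}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[colorlinks=true]{hyperref}
\usepackage{cleveref}
\usepackage{newfloat}
\DeclareFloatingEnvironment[name=Algorithm,within=none]{algorithm}

\newcommand{\angl}[1]{\langle#1\rangle}
\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\ltr}[1]{\mathtt{#1}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\pr}{\mathcal{R}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\Refine}{\mathsf{Ref}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^{\!\star}}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\kw}[1]{\textbf{#1}}

\begin{document}
\title{Learning Pomset Recognisers Optimally}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the query complexity of learning bimonoids that recognise pomset languages.
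Our algorithm learns a recogniser with $n$ elements over $k$ letters in polynomial time from at most $n$ equivalence queries and $\bigOh(n^3+kn)$ membership queries, however large the counterexamples are.
We then show that every polynomial-time learner needs $\Omega(n)$ equivalence queries and $\Omega(n^3+kn)$ membership queries.
The algorithm extends to other algebraic theories; for DFAs, it removes the counterexample term from the bound of Rivest and Schapire.
\end{abstract}

\section{Introduction}

An active learning algorithm builds a model of a system by questioning a teacher.
In the setting of Angluin's \LStar~\cite{Angluin87}, it may ask whether a behaviour is possible (a \emph{membership query}) and whether a proposed model is right (an \emph{equivalence query}), receiving a counterexample if it is not.
Each query stands for experiments on the system, so the number of queries is the main measure of cost.

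For concurrent programs, behaviours are naturally described by series-parallel pomsets, and languages of these are recognised by finite bimonoids~\cite{LW00}.
Van Heerdt, Kapp\'e, Rot and Silva~\cite{HKRS21} showed that such \emph{pomset recognisers} can be learned with at most $n$ equivalence queries and $\bigOh(n^3+mn+kn)$ membership queries.
Here $n$ is the size of the minimal recogniser, $k$ the size of the alphabet, and $m$ the size of the largest counterexample, over which the learner has no control.
Pommellet et al.~\cite{PADDP25} reduced the cost of analysing a counterexample from its size to its depth, which is still linear in $m$ for deeply nested pomsets.

In this paper, we eliminate the dependence on $m$ and prove that what remains is optimal.
We give a polynomial-time algorithm that poses at most $n$ equivalence queries and $\bigOh(n^3+kn)$ membership queries (\Cref{thm:main}).
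As in~\cite{HKRS21}, all its hypotheses are minimal pomset recognisers.
Conversely, every polynomial-time learner needs $\Omega(n^3+kn)$ membership queries, no matter how many equivalence queries it poses (\Cref{thm:mq}), and it also needs $\Omega(n)$ equivalence queries (\Cref{thm:eq}).
Both lower bounds are unconditional, allow randomisation, and hold over every alphabet, including a single letter.
We also find the trade-off between the two kinds of query (\Cref{cor:tradeoff}).

The algorithm rests on the observation that a large counterexample, though costly to search with queries, gives the learner a lot of time.
It can use this time to predict the teacher's answers by a vote among possible future hypotheses, and to query only the outcome of the search.
The difficulty is that, in polynomial time, the vote can only include hypotheses a limited number of steps ahead, and all of these may be wrong.
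We show that such a failure pays for itself: it leaves behind a supply of much smaller counterexamples, one for each hypothesis in the vote.

For the lower bound on membership queries, we hide a linear form in $\Theta(n^2+k)$ variables, modulo a prime of order $n$, in a recogniser of size $n$.
A membership query can only test whether the form lies in a subspace, and this rarely succeeds.
A hypothesis of size $s$ can be answered with a counterexample that excludes at most $s$ forms, so equivalence queries are of almost no help.

\Cref{sec:prelims} fixes the definitions and the learning model.
\Cref{sec:learning} presents and analyses the algorithm, and \Cref{sec:lower} proves the lower bounds.
\Cref{sec:theories} carries the algorithm over to other algebraic theories, a problem raised in~\cite{HKRS21}.
\Cref{sec:discussion} lists what remains open.

\paragraph{Related Work.}
The outer loop of our algorithm follows~\cite{HKRS21}, which builds on tree automata learning~\cite{DH03} and on the idea of keeping all rows distinct~\cite{MP95}.
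In particular, the checks for associativity and compatibility come from~\cite{HKRS21}.
Kopystia\'nski and Otop~\cite{KO26} similarly derive counterexamples from violated rewrite rules.
What is new in our algorithm is the handling of counterexamples.

For DFAs, Rivest and Schapire~\cite{RS93} introduced binary search on counterexamples and obtained $\bigOh(kn^2+n\log m)$ membership queries.
Later algorithms such as TTT and $L^\#$ have the same worst-case bound~\cite{IHS14,VGRW22,Wissmann26}.
\Cref{thm:theories} lowers it to $\bigOh(kn^2)$.
Prediction by majority vote is the classical halving method~\cite{Littlestone88}, and general bounds on query complexity are also based on it~\cite{Hegedus95,HPRW96}.
Chase and Freitag~\cite{CF20} derive bounds for DFAs that do not involve $m$, but these have more queries of both kinds and no polynomial bound on the running time.

Lower bounds for learning word automata, and trade-offs between the two kinds of query, were given by Balc\'azar et al.~\cite{BDGW94,BDGW97} and by Kruger et al.~\cite{KGV23}.
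We know of no earlier lower bounds for pomset recognisers.
Our uninformative counterexamples are in the spirit of Angluin's approximate fingerprints~\cite{Angluin90}, and our bound on equivalence queries adapts her password argument~\cite{Angluin81}.

\section{Pomset Recognisers}\label{sec:prelims}

Let $\Sigma$ be an alphabet with $k\ge1$ letters.
We write $[g]$ for $\{1,\dots,g\}$, take logarithms to base $2$, and let $\circ$ range over $\{\cdot,\parallel\}$.

A \emph{pomset} is a finite $\Sigma$-labelled poset up to isomorphism; its elements are called \emph{events}.
The \emph{parallel composition} $u\parallel v$ is the disjoint union of $u$ and $v$.
The \emph{sequential composition} $u\cdot v$ additionally puts every event of $u$ below every event of $v$.
These operations generate the set $\SP$ of \emph{series-parallel} pomsets from the letters and the empty pomset $\varepsilon$.
All pomsets below are series-parallel.

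Call a pomset \emph{sequential} or \emph{parallel} if it is the corresponding composition of two non-empty pomsets.
We use the following facts, known as \emph{unique factorisation}~\cite{Gischer88}.
No pomset is both sequential and parallel.
A non-empty pomset is in exactly one way a sequential composition of non-empty, non-sequential pomsets.
Up to order, it is in exactly one way a parallel composition of non-empty, non-parallel pomsets.

\begin{definition}[Pomset recogniser]
A \emph{bimonoid} $\angl{M,\odot,\obar,\mathbf1}$ is a set with two associative operations that share the unit $\mathbf1$, where $\obar$ is commutative.
A \emph{pomset recogniser} $\pr=\angl{M,\odot,\obar,\mathbf1,\iota,F}$ is a finite bimonoid with a map $\iota\colon\Sigma\to M$ and a subset $F\subseteq M$.
Its \emph{size} is $|M|$.
\end{definition}

Since $\SP$ is the free bimonoid on $\Sigma$~\cite{Gischer88}, the map $\iota$ extends uniquely to a homomorphism $\SP\to M$, which gives each pomset a \emph{value}.
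The recogniser accepts the pomsets whose value lies in $F$.
Pomsets with equal values can be exchanged inside any larger pomset without affecting acceptance.
The recogniser is \emph{minimal} if every element is a value, and for any two pomsets with different values some such exchange does affect acceptance.

A \emph{learner} knows $\Sigma$ and tries to identify a target $\lang\subseteq\SP$.
In a membership query it asks whether a pomset is in $\lang$.
In an equivalence query it submits a recogniser, the \emph{hypothesis}, written as a table.
If this recognises $\lang$, the learner has \emph{succeeded}; otherwise the teacher returns a misclassified pomset of its choice, written as a term.
We let $n$ be the least size of a recogniser for $\lang$, and $m$ the largest number of operations in a counterexample received so far.

\begin{definition}[Polynomial time]
A learner runs in \emph{polynomial time} if, at every point of every run, the time it has used is bounded by a fixed polynomial in $n$, $k$ and $m$.
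\end{definition}

An element of a recogniser may be the value only of pomsets with exponentially many events.
We therefore let the learner write its membership queries as terms with shared subterms, as is done for tree automata in~\cite{MW15}.
This convention has no effect on the number of queries.

\section{Learning Pomset Recognisers}\label{sec:learning}

We fix a target $\lang$; the learner is not told $n$.
We first set up the table and the outer loop, which reduce learning to the task of shrinking a witness of error.
We then show how to perform this task cheaply.

\subsection{Observation Table}

It is convenient to refer to rows by number.
\emph{Terms over $[h]$} are built with $\cdot$ and $\parallel$ from letters and \emph{row names} $i\in[h]$.
A \emph{context} is such a term with exactly one extra leaf $\square$, and $c[u]$ is the result of substituting $u$ for $\square$ in $c$.
The \emph{size} $|u|$ of a term or context counts the occurrences of letters and operations, but not of row names or $\square$.
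A \emph{transition} is a term of size one, that is, a letter or a term $i\circ j$.

Given pomsets $s_1,\dots,s_h$, every term over $[h]$ denotes a pomset, with $i$ denoting $s_i$.
We write $\lang(u)=1$ if the pomset denoted by $u$ is in $\lang$, and $\lang(u)=0$ otherwise.

\begin{definition}[Observation table]
An \emph{observation table} $\angl{S,E}$ consists of a list $S=(s_1,\dots,s_h)$ of pomsets and a finite set $E\ni\square$ of contexts over $[h]$.
For a term $u$ over $[h]$, let $\row(u)=(\lang(e[u]))_{e\in E}$.
We require that $s_1=\varepsilon$, that each $s_i$ with $i>1$ is denoted by a transition over $[i-1]$, and that $\row(1),\dots,\row(h)$ are distinct.
The table is \emph{closed} if the row of every transition over $[h]$ is among these.
\end{definition}

The learner stores the rows of all row names and transitions.
Since their rows differ, $s_1,\dots,s_h$ have different values in any recogniser for $\lang$.
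Hence $h\le n$.

A closed table determines two operations on $[h]$, but they need not be associative.
We use a separate word for such objects.

\begin{definition}[Structure]
A \emph{structure of order $g$} is a map $A$ from the transitions over $[g]$ to $[g]$.
It extends to all terms over $[g]$ by $A(i)=i$ and $A(u\circ v)=A(A(u)\circ A(v))$.
The structure $H$ of a closed table has order $h$ and is defined on transitions by $\row(H(t))=\row(t)$.
\end{definition}

Note that $A(c[u])=A(c[A(u)])$ for all $c$ and $u$.

\begin{lemma}[Hypothesis]\label{lem:hyp}
Let $H$ be the structure of a closed table, and suppose that $H((i\circ j)\circ l)=H(i\circ(j\circ l))$ for all $i,j,l\in[h]$ and both operations.
Then
\[
i\odot j=H(i\cdot j),\quad i\obar j=H(i\parallel j),\quad\iota(\ltr a)=H(\ltr a),\quad F=\{i:\lang(i)=1\}
\]
define a recogniser $\hyp$ on $[h]$ with unit $1$.
The pomset denoted by a term $u$ has value $H(u)$ in $\hyp$, and so it is accepted if and only if $\lang(H(u))=1$.
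\end{lemma}
\begin{proof}
The terms $i\parallel j$ and $j\parallel i$ denote the same pomset, as do $1\circ i$, $i\circ1$ and $i$.
This gives commutativity and the unit laws.
If $s_i$ is denoted by the transition $t$ over $[i-1]$, then $H(t)=i$.
By induction on $i$, the value of $s_i$ is therefore $i$, and the last claim follows by induction on $u$.
\qed
\end{proof}

All the ways in which $H$ can be wrong are instances of the next notion.

\begin{definition}[Defect]
Let $P$ map terms over $[h]$ to $\{0,1\}$.
A \emph{$P$-defect} is a term $u$ with a context $c$ such that $P(c[u])\ne P(c[H(u)])$; necessarily $|u|\ge1$.
It is \emph{atomic} if $|u|=1$.
An $\lang$-defect is simply called a \emph{defect}.
\end{definition}

If $(t,c)$ is an atomic defect, then adding $c$ to $E$ separates $\row(t)$ from $\row(H(t))$.
As $\row(t)$ already differed from the other rows, $S$ must then grow.

\begin{example}
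Let $\lang$ contain the pomsets over $\{\ltr a\}$ whose number of events is divisible by three.
The table with $S=(\varepsilon,\ltr a)$ and $E=\{\square\}$ is closed, and its hypothesis accepts only $\varepsilon$.
The counterexample $z=(\ltr a\cdot\ltr a)\parallel\ltr a$ gives the defect $(z,\square)$.
An atomic defect is $(2\cdot2,\ \square\parallel\ltr a)$: we have $H(2\cdot2)=2$, while $\lang((2\cdot2)\parallel\ltr a)=1$ and $\lang(2\parallel\ltr a)=0$.
\end{example}

A standard separator argument for trees lets us shrink defects of any shape.
We refer to one application of the next lemma as a \emph{bisection}.

\begin{lemma}[Bisection]\label{lem:bisect}
From a $P$-defect $(u,c)$ with $|u|\ge2$, two evaluations of $P$ yield a $P$-defect $(u',c')$ with $|u'|\le\frac34|u|$ and $|c'|+|u'|\le|c|+|u|$.
\end{lemma}
\begin{proof}
Write $u=d[v]$, where $v$ is a minimal subterm with $|v|\ge|u|/4$.
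Then $|d|\le\frac34|u|$.
Proper subterms of $v$ have size at most $(|u|-1)/4$, so $|v|\le(|u|+1)/2\le\frac34|u|$.
If $P(c[d[H(v)]])\ne P(c[u])$, then $(v,c[d])$ is a $P$-defect.
Otherwise $(d[H(v)],c)$ is one, because $H(d[H(v)])=H(u)$.
\qed
\end{proof}

\subsection{The Learning Algorithm}

\Cref{alg:main} closes the table, looks for a defect, and passes it to \textsc{HandleDefect}, which returns an atomic defect.
We call an iteration of its loop a \emph{round}.

\begin{algorithm}[t]
\begin{tabbing}
00\quad\=\quad\=\quad\=\quad\=\kill
1\>$S\gets(\varepsilon)$, $E\gets\{\square\}$\\
2\>\kw{loop}\\
3\>\>\kw{while} some transition $t$ has $\row(t)\notin\{\row(1),\dots,\row(h)\}$\\
\>\>\>append the pomset denoted by $t$ to $S$\\
4\>\>let $H$ be the structure of the table\\
5\>\>\kw{if} $H(v)\ne H(v')$ for some $v=(i\circ j)\circ l$ and $v'=i\circ(j\circ l)$\\
\>\>\>choose $e\in E$ with $\lang(e[H(v)])\ne\lang(e[H(v')])$, and query $\lang(e[v])$\\
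\>\>\>$(u,c)\gets$ whichever of $(v,e)$ and $(v',e)$ is a defect\\
6\>\>\kw{else if} $\hyp$ misclassifies $e[i]$ for some $e\in E$ and $i\in[h]$: $(u,c)\gets(e[i],\square)$\\
7\>\>\kw{else if} the teacher answers $\hyp$ with a counterexample $z$: $(u,c)\gets(z,\square)$\\
8\>\>\kw{else return} $\hyp$\\
9\>\>$(t,e)\gets\textsc{HandleDefect}(u,c)$, $E\gets E\cup\{e\}$
\end{tabbing}
\caption{The outer loop.}\label{alg:main}
\end{algorithm}

On line~5, the terms $v$ and $v'$ denote the same pomset, so exactly one of the two pairs is a defect.
Lines~6 and~7 produce defects by \Cref{lem:hyp}.
Every round but the last causes $S$ to grow, so there are at most $n$ rounds.

Repeated bisection would already implement \textsc{HandleDefect}, for a total of $\bigOh(n^3+kn+n\log(m+2))$ membership queries.
To remove the last term, we use two further ideas.
The first is to anticipate how the structure will develop.
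The second is to keep the answers that rule out such developments.

\begin{definition}[Refinements and logs]
Let $H_0$ be a structure of order $h_0\le g$.
The set $\Refine(H_0,g)$ consists of the structures $A$ of order $g$ such that every transition $t$ over $[h_0]$ satisfies $A(t)=H_0(t)$ or $A(t)>h_0$.

A \emph{log} is a set of triples $(c,v,b)$ with $b=\lang(c[v])$.
It \emph{refutes} $A$ if it contains triples $(c,v,0)$ and $(c,v',1)$ with $A(v)=A(v')$.
\end{definition}

\begin{lemma}\label{lem:refine}
Let $H_0$ and $H$ be the structures of two closed tables in a run, the second no earlier than the first, with orders $h_0\le h\le g$.
\begin{enumerate}
\item[(i)] Some $A\in\Refine(H_0,g)$ agrees with $H$ on all terms over $[h]$.
\item[(ii)] If $n\le g$, then some $A\in\Refine(H_0,g)$ is not refuted by any log over $[h]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), extend $H$ arbitrarily to order $g$.
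If $t$ is a transition over $[h_0]$ and $H(t)=i\le h_0$, then $t$ and $i$ have the same row in the later table.
They then do so in the earlier one, which has fewer contexts, and so $H_0(t)=i$.

For (ii), number the elements of a recogniser for $\lang$ by $[n]$ so that $s_i$ has value $i$ for all $i\le h$.
Its operations and letter map form a structure, which we extend arbitrarily to a structure $A$ of order $g$.
For a term $v$ over $[h]$, the number $A(v)$ is the value of the pomset denoted by $v$.
Hence no log refutes $A$.
If $t$ is a transition over $[h_0]$ and $A(t)=i\le h_0$, then $t$ and $i$ have the same row in every table, so again $H_0(t)=i$.
\qed
\end{proof}

The analysis depends on the fact that looking $2^\lambda$ rows ahead costs only about $\lambda$ bits per transition.

\begin{lemma}\label{lem:count}
Let $N$ be a power of two, $T=N^2+k$, and $\lambda\in[\log N]$.
If $H_0$ has order $h_0$ and $h_0\le g\le\min(N,h_0+2^\lambda)$, then $|\Refine(H_0,g)|\le2^{8\lambda T}$.
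\end{lemma}
\begin{proof}
There are at most $2T$ transitions over $[h_0]$, each with at most $2^\lambda+1\le2^{2\lambda}$ possible values.
The other transitions over $[g]$ number $2(g^2-h_0^2)\le4\cdot2^\lambda N$, each with at most $N$ possible values.
As $2^x/x$ is non-decreasing on the positive integers, $2^\lambda\log N\le\lambda N$.
Thus $\log|\Refine(H_0,g)|\le4\lambda T+4\lambda N^2\le8\lambda T$.
\qed
\end{proof}

\begin{algorithm}[t]
\begin{tabbing}
00\quad\=\quad\=\quad\=\quad\=\kill
$\textsc{HandleDefect}(u,c)$\\
1\>\kw{loop}\\
2\>\>\kw{while} $h>N$: $N\gets2N$, $\lambda\gets1$\\
3\>\>$\lambda\gets\max\bigl(\lambda,\ \min(\log N,\lceil(\log|u|)/T\rceil)\bigr)$\\
4\>\>\kw{if} no phase has begun, or $(N,\lambda)$ has changed since the last began, or $h>g$\\
\>\>\>begin a phase: $H_0\gets H$, $g\gets\min(N,h+2^\lambda)$, $R\gets\emptyset$, $R_\old\gets\emptyset$\\
5\>\>\kw{if} $R_\old\ne\emptyset$\\
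\>\>\>choose $(c',v,0),(c',v',1)\in R_\old$ with $H(v)=H(v')$, and query $\lang(c'[H(v)])$\\
\>\>\>$(u,c)\gets$ whichever of $(v,c')$ and $(v',c')$ is a defect\\
6\>\>bisect the defect $(u,c)$ until it is atomic or $3T$ bisections have been made\\
7\>\>\kw{if} $|u|=1$: \kw{return} $(u,c)$\\
8\>\>\kw{if} $\textsc{Predict}(u,c)$ returns a defect: \kw{return} that defect\\
9\>\>\kw{if} $g=N$: $N\gets2N$, $\lambda\gets1$\\
10\>\>\kw{else} $R_\old\gets R$, $R\gets\emptyset$\\[1.5ex]
$\textsc{Predict}(u,c)$\\
11\>$W\gets\{(A,G):A\in V(R),\ G\subseteq[g]\}$\\
12\>$\textsc{Ask}(u)$, $\textsc{Ask}(H(u))$\\
13\>\kw{while} $W\ne\emptyset$\\
14\>\>let $P(v)=1$ if more than half of $W$ votes $1$ on $v$, and $P(v)=0$ otherwise\\
15\>\>bisect the $P$-defect $(u,\square)$ repeatedly to obtain an atomic $P$-defect $(t,d)$\\
16\>\>\kw{if} $\textsc{Ask}(d[t])\ne\textsc{Ask}(d[H(t)])$: \kw{return} $(t,c[d])$\\
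17\>\kw{fail}\\[1.5ex]
$\textsc{Ask}(v)$, within $\textsc{Predict}(u,c)$\\
18\>query $b=\lang(c[v])$ and add $(c,v,b)$ to $R$\\
19\>remove from $W$ the pairs that do not vote $b$ on $v$, and \kw{return} $b$
\end{tabbing}
\caption{Turning a defect into an atomic one. The variables $N$, $\lambda$, $H_0$, $g$, $R$ and $R_\old$ persist between calls. Initially $N=2$ and $\lambda=1$, and $T$ always stands for $N^2+k$.}\label{alg:handle}
\end{algorithm}

\Cref{alg:handle} shows \textsc{HandleDefect}.
It keeps an estimate $N$ of $n$, and a parameter $\lambda$ that records how large the defects have been.
Its work is divided into \emph{phases}, during each of which the set $\Refine(H_0,g)$ is fixed.
We write $V(R)$ for the members of this set that the log $R$ does not refute.

The subroutine \textsc{Predict} tries to guess the function $v\mapsto\lang(c[v])$.
A guess is a structure $A$ with a set $G\subseteq[g]$; it \emph{votes} $1$ on $v$ if $A(v)\in G$, and $0$ otherwise.
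The search on line~15 uses only the majority vote, and so costs no queries.
If \textsc{Predict} fails, its log refutes every refinement, and line~5 draws on this log for the rest of the phase or until the next failure.
The atomic defect that is returned may thus be unrelated to the defect passed in, which \Cref{alg:main} permits.

\subsection{Termination and Query Complexity}

We start with the cost of prediction.
The \emph{length} of a finite set is the number of binary digits of its cardinality, which is $0$ for the empty set.

\begin{lemma}[Prediction]\label{lem:predict}
Given a defect $(u,c)$, \textsc{Predict} either returns an atomic defect or fails with $V(R)=\emptyset$.
Every triple $(c,v,b)$ that it logs has $|v|\le|u|$.
It poses at most $2(g+2+\beta-\beta')$ queries, where $\beta$ and $\beta'$ are the lengths of $V(R)$ before and after the call.
\end{lemma}
\begin{proof}
After line~12, all members of $W$ vote correctly on $u$ and on $H(u)$.
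So $(u,\square)$ is a $P$-defect whenever $W\ne\emptyset$.
\Cref{lem:bisect} gives $|d|+|t|\le|u|$, which bounds the logged terms.
If the answers on line~16 differ, then $(t,c[d])$ is an atomic defect.
If they agree, then $P$ was wrong on one of the two terms.
At least half of $W$ voted like $P$ on that term and is removed, so the length of $W$ drops by at least one.

At any moment of the call, let $A\in V(R)$, and let $G$ consist of the elements $A(v)$ for which $\textsc{Ask}(v)$ has returned $1$ during this call.
Since $A$ is not refuted, $(A,G)$ votes correctly on all terms asked during the call, and so it is still in $W$.
Hence $|V(R)|\le|W|$ throughout.
In particular, failure implies $V(R)=\emptyset$.
As $W$ starts with length at most $g+\beta$ and ends with length at least $\beta'$, at most $g+\beta-\beta'$ iterations do not return.
Each iteration poses two queries, and so does line~12.
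\qed
\end{proof}

Call an iteration of the loop in \textsc{HandleDefect} a \emph{pass}.
It belongs to the phase in force after line~4, and it either returns or contains a failure of \textsc{Predict}.
Note that $h\le g\le N$ after line~4.

\begin{lemma}[Invariants]\label{lem:inv}
The following hold in every run.
\begin{enumerate}
\item[(i)] The choice on line~5 of \Cref{alg:handle} is possible and yields a defect.
\item[(ii)] $N\le2n$.
\item[(iii)] A phase with parameter $\lambda$ has at most $\lambda$ failures and uses at most $\lambda$ logs.
\item[(iv)] At most $2N/2^\lambda$ phases have given parameters $(N,\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $R_\old\ne\emptyset$, it was set after a failure in this phase, so it refutes all of $\Refine(H_0,g)$.
By \Cref{lem:refine}(i) it refutes $H$, which gives the two triples.
The answer to the query differs from one of $\lang(c'[v])=0$ and $\lang(c'[v'])=1$.

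(ii) It suffices to show that $N$ is doubled only when $N<n$.
On line~2 this follows from $h\le n$.
On line~9 the log refutes all of $\Refine(H_0,N)$, so it follows from \Cref{lem:refine}(ii).

(iii) If $g=N$, the first failure ends the phase.
Suppose $g<N$, so that $\lambda<\log N$.
Consider a pass that comes after exactly $j$ failures in this phase.
We show by induction on $j$ that
\begin{align*}
|u|&\le2^{(\lambda-j)T}&&\text{after line~5, and}\\
2\le|u|&\le2^{(\lambda-j-1)T}&&\text{if line~8 is reached.}
\end{align*}
The second bound follows from the first because $(3/4)^3<1/2$.
For $j=0$, the first bound is ensured by line~3.
For $j>0$, the term $u$ is taken from $R_\old$, which was written by calls made after exactly $j-1$ failures.
The first bound then follows from the second bound for $j-1$ and \Cref{lem:predict}.
Consequently \textsc{Predict} is only called when $j\le\lambda-2$.
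There are thus at most $\lambda-1$ failures, each of which starts one new log.

(iv) The pair $(N,\lambda)$ only increases in the lexicographic order.
If a phase is followed by another with the same pair, then $g<h\le N$ at that moment.
Hence $g=h_0+2^\lambda$, where $h_0$ is the order of $H_0$, and this order grows by more than $2^\lambda$.
As it never exceeds $N$, there are at most $1+N/2^\lambda\le2N/2^\lambda$ such phases.
\qed
\end{proof}

We can now prove the upper bound.

\begin{theorem}[Learning]\label{thm:main}
\Cref{alg:main} learns $\lang$ in polynomial time, with at most $n$ equivalence queries and $\bigOh(n^3+kn)$ membership queries.
Every hypothesis that it submits is a minimal pomset recogniser.
\end{theorem}
\begin{proof}
By \Cref{lem:inv} there are finitely many failures, so every call of \textsc{HandleDefect} returns an atomic defect.
Hence there are at most $n$ rounds and at most $n$ equivalence queries, and the last of these is answered positively.

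\emph{Membership queries.}
We have $|E|\le n$, so filling the table takes at most $n(2n^2+n+k)$ queries.
Line~5 of \Cref{alg:main} adds at most one per round.

By \Cref{lem:bisect,lem:predict}, a pass of \textsc{HandleDefect} poses $\bigOh(T)+2(\beta-\beta')$ queries, where the second term is absent if \textsc{Predict} is not called.
For each log, the differences $\beta-\beta'$ telescope, and their sum is at most $8\lambda T+1$ by \Cref{lem:count}.
By \Cref{lem:inv}(iii), a phase therefore costs $\bigOh(\lambda^2T)$ queries, plus $\bigOh(T)$ for each pass that returns.
Fewer than $n$ passes return in the whole run, and $T=\bigOh(n^2+k)$.
The remaining cost is, by \Cref{lem:inv}(ii) and (iv), at most a constant times
\[
\sum_{\substack{N=2,4,8,\dots\\N\le2n}}\ \sum_{\lambda\ge1}\frac{2N}{2^\lambda}\,\lambda^2(N^2+k)
=\sum_{\substack{N=2,4,8,\dots\\N\le2n}}12N(N^2+k)=\bigOh(n^3+kn).
\]

\emph{Time.}
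Let $\mu$ be the largest value of $|c|+|u|$ among the defects met so far.
\textsc{HandleDefect} does not increase $\mu$, by \Cref{lem:bisect,lem:predict}.
The defect passed to it has $|c|+|u|\le2m+1$ if it comes from the teacher, and $|c|+|u|\le|e|+2$ for some $e\in E$ otherwise.
Contexts in $E$ other than $\square$ come from earlier defects, so $\mu\le2m+2n+1$.

We claim that $2^{\lambda T}\le\mu^2$ whenever \textsc{Predict} is called.
If $\lambda=1$, this holds because $3T$ bisections have just left a term of size at least two.
If $\lambda\ge2$, then $\lambda$ was set on line~3, with the current $N$, by a defect with $\log|u|>(\lambda-1)T\ge\lambda T/2$.
By \Cref{lem:count} it follows that $|\Refine(H_0,g)|\cdot2^g\le2^{9\lambda T}\le\mu^{18}$.
So $W$ can be listed, and $P$ evaluated, in polynomial time.
The sets $\Refine(H_0,g)$ and $V(R)$ are computed only inside \textsc{Predict}, and all other steps are clearly polynomial.
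A query is written as a term over $[h]$ together with the transitions that define $s_2,\dots,s_h$.

\emph{Minimality.}
A submitted hypothesis is a recogniser in which $s_i$ has value $i$, by \Cref{lem:hyp}.
For $i\ne j$ there is $e\in E$ with $\lang(e[i])\ne\lang(e[j])$.
By line~6 of \Cref{alg:main}, the hypothesis classifies both terms correctly, so $e$ separates any pomset of value $i$ from any pomset of value $j$.
\qed
\end{proof}

\subsection{Fewer Equivalence Queries}

Equivalence queries can be saved by testing a hypothesis before submitting it.
The idea is that of the $W$-method~\cite{Chow78,PADDP25}, and a trade-off of this kind for DFAs appears in~\cite{BDGW94}.

\begin{proposition}\label{prop:fewer}
For every $\ell\ge1$ there is a learner that poses at most $1+n/\ell$ equivalence queries, all with minimal hypotheses of size at most $n$, and at most $\bigOh(n^3+kn)+(n+\ell+k)^{6\ell}$ membership queries.
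\end{proposition}
\begin{proof}
Call a term \emph{small} if it has at most $\ell$ distinct subterms other than row names.
Insert two checks before line~7 of \Cref{alg:main}.
First, if $\hyp$ misclassifies the most recent counterexample $z$, use the defect $(z,\square)$.
Second, query $\lang(e[v])$ for all $e\in E$ and all small terms $v$ over $[h]$, and use $(v,e)$ if it is a defect.

The query bound for \textsc{HandleDefect} does not depend on where the defects come from.
A small term other than a row name is described by at most $\ell$ successive transitions, so there are at most $2(2(n+\ell)^2+k)^\ell$ of them.
With at most $n$ rounds and $n$ contexts, this adds at most $(n+\ell+k)^{6\ell}$ queries.

It remains to show that $h$ grows by at least $\ell$ between consecutive equivalence queries.
Let $H$ and $H'$ be their structures, of orders $h$ and $h'$, and suppose $h'<h+\ell$.
For a term $u$ over $[h']$, let $\hat u$ be the term over $[h]$ obtained by unfolding the definitions of $s_{h+1},\dots,s_{h'}$.
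If $u$ is a row name or a transition, then $\hat u$ is small.
Since $H$ passed the second check, $\hat u$ and $H(\hat u)$ have the same row in the earlier table.

Define $\pi\colon[h']\to[h]$ by $\pi(i)=H(\hat\imath)$.
If $H'(t)=i$ for a transition $t$, then $\hat t$ and $\hat\imath$ have the same row in the earlier table, so $\pi(H'(t))=H(\hat t)$.
This says that $\pi$ commutes with both operations and with the letter maps.
Moreover $\pi(1)=1$, and $\lang(\pi(i))=\lang(i)$ because $\square\in E$.
The two hypotheses therefore accept the same language, so the second cannot have passed the first check.
\qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section $n\ge144$ is a bound on the size of the target, and the learner may know it.
Learners may be randomised.
We fix a letter $\ltr a\in\Sigma$ and put $r=\lfloor n/6\rfloor$.
The parallel pomsets
\[
\kappa_i=\ltr a\parallel\ltr a^i\qquad(i\in[r]),
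\]
where $\ltr a^i$ is a chain of $i$ events, will serve as additional letters.

\subsection{Membership Queries}

By Bertrand's postulate there is a prime $p$ with $r/2<p\le r$; note that $p>12$.
The set of \emph{tokens} is
\[
\Gamma=\{\kappa_i\cdot\kappa_j:i,j\in[r]\}\cup(\Sigma\setminus\{\ltr a\}),\qquad D=|\Gamma|=r^2+k-1.
\]
For $v\in\mathbb N^\Gamma$ with coordinate sum at least two, the \emph{block} $\angl v$ is the parallel composition that contains each token $\theta$ exactly $v(\theta)$ times.
For $f\in\Fp^\Gamma$, write $f(v)=\sum_\theta f(\theta)v(\theta)\in\Fp$.
Our targets are the languages
\[
\lang_f=\{\angl{v_1}\cdots\angl{v_l}:l\ge1,\ f(v_1)=\dots=f(v_l)=0\}.
\]
By unique factorisation, a pomset is a sequence of blocks in at most one way.
So for every pomset $z$, the set $U_z=\{f:z\in\lang_f\}$ is empty or a linear subspace.

\begin{lemma}\label{lem:family}
Every $\lang_f$ has a recogniser of size at most $n$.
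\end{lemma}
\begin{proof}
Take the elements $\mathbf1$, $\bot$, $\mathsf{seq}$, $\mathsf{ch}_i$ and $\mathsf{key}_i$ for $i\in[r]$, and $\mathsf{tok}_y$ and $\mathsf{blk}_y$ for $y\in\Fp$.
There are $2r+2p+3\le n$ of them.
Let $\mathbf1$ be the unit, and put
\begin{align*}
\mathsf{ch}_i\odot\mathsf{ch}_j&=\mathsf{ch}_{i+j}&&\text{if }i+j\le r,\\
\mathsf{key}_i\odot\mathsf{key}_j&=\mathsf{tok}_{f(\kappa_i\cdot\kappa_j)},\\
x\odot x'&=\mathsf{seq}&&\text{if }x,x'\in\{\mathsf{blk}_0,\mathsf{seq}\},\\
\mathsf{ch}_1\obar\mathsf{ch}_i=\mathsf{ch}_i\obar\mathsf{ch}_1&=\mathsf{key}_i,\\
x\obar x'&=\mathsf{blk}_{y+y'}&&\text{if }x\in\{\mathsf{tok}_y,\mathsf{blk}_y\},\ x'\in\{\mathsf{tok}_{y'},\mathsf{blk}_{y'}\}.
\end{align*}
All other products of non-units are $\bot$.
Under either bracketing, a $\odot$-product of three non-units differs from $\bot$ exactly when all three are of the form $\mathsf{ch}_i$ with total index at most $r$, or all three lie in $\{\mathsf{blk}_0,\mathsf{seq}\}$.
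Likewise, a $\obar$-product of three non-units differs from $\bot$ exactly when each is of the form $\mathsf{tok}_y$ or $\mathsf{blk}_y$.
In these cases the two bracketings agree, so we have a bimonoid.

Let $\iota(\ltr a)=\mathsf{ch}_1$, and $\iota(\ltr b)=\mathsf{tok}_{f(\ltr b)}$ for $\ltr b\ne\ltr a$.
By induction on pomsets, $\mathsf{ch}_i$ is the value of $\ltr a^i$ only, and $\mathsf{key}_i$ of $\kappa_i$ only.
Similarly, $\mathsf{tok}_y$ and $\mathsf{blk}_y$ are the values of exactly the tokens and the blocks on which $f$ is $y$.
Finally, $\mathsf{seq}$ is the value of exactly the sequences of at least two blocks on each of which $f$ vanishes.
So $F=\{\mathsf{blk}_0,\mathsf{seq}\}$ gives $\lang_f$.
\qed
\end{proof}

The next lemma provides, for each hypothesis, a single counterexample that works for almost all targets.

\begin{lemma}[Uninformative counterexamples]\label{lem:evasive}
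For every recogniser $\hyp$ of size $s$ there are a pomset $z_\hyp$ with $\bigOh(n^2D^2)$ events and a set $B_\hyp\subseteq\Fp^\Gamma$ with $|B_\hyp|\le s$ such that $\hyp$ misclassifies $z_\hyp$ with respect to $\lang_f$ for all $f\notin B_\hyp$.
\end{lemma}
\begin{proof}
Let $w=(2p,\dots,2p)\in\mathbb N^\Gamma$.
The sequence $\angl w^D$ of $D$ copies of $\angl w$ is in every $\lang_f$.
If $\hyp$ rejects it, we take it as $z_\hyp$, with $B_\hyp=\emptyset$.

Suppose $\hyp$ accepts it.
The $p^D$ vectors in $[p]^\Gamma$ are distinct modulo $p$.
There is a set $X\subseteq[p]^\Gamma$ with $|X|\ge p^D/s$ such that all blocks $\angl x$ with $x\in X$ have the same value in $\hyp$.
For $x,y\in X$, the block $\angl{x+w-y}=\angl x\parallel\angl{w-y}$ then has the same value as $\angl y\parallel\angl{w-y}=\angl w$.

We choose $v_1,\dots,v_D$ in turn, writing $Z_j$ for the span of $v_1,\dots,v_j$ modulo $p$.
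If $|Z_{j-1}|\ge p^D/s$, let $v_j=w$.
Otherwise $X$ is not contained in a coset of $Z_{j-1}$, so there are $x,y\in X$ with $x-y\notin Z_{j-1}$; let $v_j=x+w-y$.
In the second case the dimension grows, and so $|Z_D|\ge p^D/s$.

The pomset $z_\hyp=\angl{v_1}\cdots\angl{v_D}$ has the same value as $\angl w^D$ and is therefore accepted.
It belongs to $\lang_f$ only if $f$ vanishes on $Z_D$.
Let $B_\hyp$ be the set of such $f$, which has $p^D/|Z_D|\le s$ elements.
In both cases, $z_\hyp$ consists of at most $3pD^2$ tokens of at most $2r+2$ events each.
\qed
\end{proof}

\begin{theorem}[Membership queries]\label{thm:mq}
Let $J=\lfloor D/2\rfloor$ and $q=\lfloor Jp/12\rfloor$, so that $q=\Theta(n^3+kn)$.
For every learner there are a target with a recogniser of size at most $n$ and a teacher such that the following event has probability at most $2^{-J}$: the learner succeeds with at most $q$ membership queries and with hypotheses of total size at most $p^{D/2}$.

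For a polynomial-time learner and all sufficiently large $n$, the condition on the hypotheses can be dropped.
\end{theorem}
\begin{proof}
The target is $\lang_f$ for a uniformly random $f$, and the teacher returns $z_\hyp$ whenever $f\notin B_\hyp$.
By averaging, it suffices to bound the probability over $f$ for a deterministic learner.

In the \emph{simulated run} for $f$, membership queries are answered according to $\lang_f$, and every hypothesis $\hyp$ is answered with $z_\hyp$.
The run is stopped just before it would exceed either of the two budgets.
Call $f$ \emph{exposed} if $f\in B_\hyp$ for some $\hyp$ submitted in this run.
If $f$ is not exposed, the real run follows the simulated one for as long as the latter lasts, and does not succeed within the budgets.
So we need to bound the number of exposed $f$.

We encode the simulated run by a binary word, while maintaining a subspace $U\ni f$, initially $\Fp^\Gamma$.
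Consider a membership query $z$.
If $U_z=\emptyset$, the answer is negative and we write nothing.
Otherwise we repeat the following step for as long as $U\not\subseteq U_z$.
Choose, by a fixed rule, a hyperplane $U'$ of $U$ that contains $U\cap U_z$.
If $f\in U'$, write $1$ and replace $U$ by $U'$.
If not, write $0$ and move on to the next query; the answer to $z$ is negative.
If the repetition ends with $U\subseteq U_z$, the answer is positive.
The \emph{code} of $f$ is the resulting word, cut off after its $J$th $1$ if there is one.

At each point, the bits written so far determine $U$ and determine the run until the next bit is needed, including whether there is a next bit.
Hence no code is a proper prefix of another.
A code has at most $q$ zeros and at most $J$ ones, so it extends to a word with exactly $q$ zeros and $J$ ones.
Different codes have different extensions, and therefore there are at most $\binom{q+J}{J}$ codes.

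A code with $J$ ones confines $f$ to a subspace with $p^{D-J}$ elements.
A code with fewer ones determines the whole simulated run.
By \Cref{lem:evasive}, at most $p^{D/2}\le p^{D-J}$ exposed $f$ have that code.
The probability that $f$ is exposed is thus at most
\[
\binom{q+J}{J}p^{-J}\le\left(\frac{3(q+J)}{Jp}\right)^{J}\le\left(\frac14+\frac3p\right)^{J}\le2^{-J}.
\]

Finally, let the learner run in polynomial time, and let $f$ not be exposed.
During the simulated run, the learner only sees counterexamples of size polynomial in $n$ and $k$.
For large $n$, uniformly in $k$, it has no time to write hypotheses of total size above $p^{D/2}$.
So that budget is never the reason for stopping.
\qed
\end{proof}

The threshold $p^{D/2}=2^{\Theta((n^2+k)\log n)}$ is optimal up to the constant in the exponent.
Indeed, submitting all recognisers in order of size needs no membership queries and has total size $2^{\bigOh((n^2+k)\log n)}$.

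\subsection{Equivalence Queries}

Here the targets consist of independent passwords, of which each counterexample reveals only one.
The passwords are spelled with the set of \emph{keys} $K=\{\kappa_1,\dots,\kappa_r\}\cup(\Sigma\setminus\{\ltr a\})$.

\begin{theorem}[Equivalence queries]\label{thm:eq}
Let $Q\ge1$, $\ell=2+\lceil\log(Q+1)/\log|K|\rceil$ and $b=\lfloor r/\ell\rfloor$.
For every learner there are a target with a recogniser of size at most $n$ and a teacher such that the learner succeeds with at most $Q$ membership queries and at most $b$ equivalence queries with probability at most $1/r$.

In particular, every polynomial-time learner needs $\Omega(n)$ equivalence queries, where the constant depends on its polynomial.
\end{theorem}
\begin{proof}
We may assume $b\ge1$.
For $j\in[b]$ and words $w$ over $K$, define pomsets by $y_{j,w}=\kappa_j$ if $w$ is empty, and $y_{j,wx}=(y_{j,w}\cdot x)\parallel\ltr a$ for $x\in K$.
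Neither $y_{j,w}$ nor a key is sequential.
By unique factorisation, the sets $Y_j=\{y_{j,w}:w\in K^\ell\}$ are therefore disjoint and have $|K|^\ell$ elements each.
Choose $w_1,\dots,w_b\in K^\ell$ uniformly and independently, and let the target be $\{y_{j,w_j}:j\in[b]\}$.

Let $Z$ consist of $\ltr a^i$ and $\kappa_i$ for $i\in[r]$, together with $x$, $y_{j,w}\cdot x$ and $y_{j,wx}$ for each $j$ and each prefix $wx$ of $w_j$.
Then $|Z|\le2r+3b\ell\le5r$.
By unique factorisation, $u\circ v\in Z$ with $u,v\ne\varepsilon$ implies $u,v\in Z$.
Identifying all pomsets outside $Z\cup\{\varepsilon\}$ is thus a congruence, and the quotient recognises the target with at most $5r+2\le n$ elements.

For $j\le b$, the teacher answers the $j$th equivalence query with the first misclassified element of $Y_j$, in a fixed order, if there is one.
We may again take the learner to be deterministic.
Consider a simulated run in which membership queries in $Y_j$ are answered negatively until the $j$th equivalence query has been answered.
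All other answers are as in the real run.
We stop before a budget is exceeded, or when the $j$th hypothesis is correct on all of $Y_j$.

The part of this run up to the submission of the $j$th hypothesis does not depend on $w_j$.
Call $w_j$ \emph{bad} if $y_{j,w_j}$ is queried in that part, or is the only element of $Y_j$ that the $j$th hypothesis accepts.
This has probability at most $(Q+1)/|K|^\ell\le1/r^2$.
With probability at least $1-1/r$, no $w_j$ is bad.
In that case the real run follows the simulated one and does not succeed within the budgets.

The counterexamples above have $\bigOh(\ell r)=\bigOh(n^2)$ events, as $\ell\le r$.
A polynomial-time learner that sees only these poses at most $(n+k)^C$ membership queries, for a constant $C$.
With this value of $Q$ we get $\ell=\bigOh(C+1)$ and $b=\Omega(n)$.
\qed
\end{proof}

Together, our bounds describe the trade-off between the two kinds of query, up to constant factors.

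\begin{corollary}[Trade-off]\label{cor:tradeoff}
There are constants $c_1,c_2>0$ such that the following holds for all large $n$ and all $k$.
Consider learners that, on each target with a recogniser of size at most $n$, succeed with probability at least $1/2$ using at most $Q$ membership queries and hypotheses of total size at most $2^{c_1(n^2+k)\log n}$.
If $Q\le c_1(n^3+kn)$, there is no such learner.
If $Q\ge c_2(n^3+kn)$, the least number of equivalence queries with which this can be achieved is
\[
\Theta\left(1+\frac{n\log(n+k)}{\log Q}\right).
\]
\end{corollary}
\begin{proof}
The first claim is \Cref{thm:mq}.
For the second, \Cref{thm:eq} requires at least $b+1\ge\max(1,r/\ell)$ equivalence queries, with $\ell=\bigOh(\log Q/\log(n+k))$.
If $Q<2(n+k)^{12}$, \Cref{thm:main} matches this.
Otherwise, apply \Cref{prop:fewer} with the largest $\ell\le n$ such that $(n+k)^{12\ell}\le Q/2$.
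\qed
\end{proof}

\subsection{Pomset Automata as Hypotheses}

One might hope to escape \Cref{thm:mq} by submitting more succinct hypotheses.
The natural candidates are the saturated pomset automata of~\cite{HKRS21}, which accept exactly the recognisable languages.
We recall what we need about them.

A pomset automaton has initial and accepting states, a parallel transition function $\gamma$, and a run relation $\sigma\xrightarrow{u}\sigma'$ between states.
A state \emph{accepts} $u$ if it has a run on $u$ to an accepting state, and the automaton accepts $u$ if an initial state does.
Runs are closed under two rules:
\begin{enumerate}
\item[(a)] if $\sigma\xrightarrow{u}\sigma''\xrightarrow{v}\sigma'$, then $\sigma\xrightarrow{u\cdot v}\sigma'$;
\item[(b)] if $\sigma'\in\gamma(\sigma,\{\!|\alpha,\alpha'|\!\})$, $\alpha$ accepts $u$, and $\alpha'$ accepts $v$, then $\sigma\xrightarrow{u\parallel v}\sigma'$.
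\end{enumerate}
The automaton is \emph{saturated} if, for all non-empty $u$ and $v$, every run on $u\cdot v$ can be obtained by (a), and every run on $u\parallel v$ by (b).

\begin{proposition}\label{prop:pa}
\Cref{thm:mq,thm:eq} also hold when hypotheses are saturated pomset automata, with size measured by the number of states.
\end{proposition}
\begin{proof}
The form of the hypotheses is only used in \Cref{lem:evasive}, in the case where $\angl w^D$ is accepted.
Let the automaton have $s$ states.
Saturation gives states $\sigma_0,\dots,\sigma_D$, the first initial and the last accepting, with $\sigma_{j-1}\xrightarrow{\angl w}\sigma_j$ for all $j$.

Fix $j$.
For each $x\in[p]^\Gamma$, saturation gives states $\alpha_x$ and $\alpha'_x$ that accept $\angl x$ and $\angl{w-x}$, respectively, with $\sigma_j\in\gamma(\sigma_{j-1},\{\!|\alpha_x,\alpha'_x|\!\})$.
There is a set $X_j$ of at least $p^D/s$ vectors on which $\alpha_x$ is constant.
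For $x,y\in X_j$, the state $\alpha_y=\alpha_x$ accepts $\angl x$, so rule (b) gives $\sigma_{j-1}\xrightarrow{\angl{x+w-y}}\sigma_j$.
Now choose $v_j$ as in \Cref{lem:evasive}, with $X_j$ in place of $X$.
By rule (a) the automaton accepts $\angl{v_1}\cdots\angl{v_D}$, and the rest of that proof is unchanged.
\qed
\end{proof}

A recogniser can be converted in polynomial time to a saturated automaton with the same number of states~\cite[Section~4]{HKRS21}.
So \Cref{thm:main} is optimal for these teachers as well.

\section{Other Algebraic Theories}\label{sec:theories}

The algorithm uses very little about bimonoids.
Let $\Delta$ be a finite signature with at least one nullary symbol and with arities at most $\rho$, where $\rho\ge2$.
Let $\mathcal E$ be a finite set of equations.
A recogniser is now a finite $\Delta$-algebra that satisfies $\mathcal E$, with a set of accepting elements, and it recognises a set of ground terms.
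Put $\tau(n)=n+\sum_{\omega\in\Delta}n^{\mathrm{ar}(\omega)}$.

\begin{theorem}\label{thm:theories}
Fix $\rho$ and $\mathcal E$.
A language with a recogniser of size $n$ can be learned with at most $n$ equivalence queries and $\bigOh(n\,\tau(n))$ membership queries, in time polynomial in $n$, $|\Delta|$ and $m$.
Every hypothesis is minimal and satisfies $\mathcal E$.
\end{theorem}
\begin{proof}
We list the changes to \Cref{sec:learning}.
The $s_i$ are ground terms, and $s_1$ is a nullary symbol.
Size counts the symbols of $\Delta$, so transitions are the terms $\omega(i_1,\dots,i_{\mathrm{ar}(\omega)})$.
We take $T=\tau(N)$, which bounds both $N$ and the number of transitions over $[N]$.

On line~5 of \Cref{alg:main}, $v$ and $v'$ range over the two sides of the equations in $\mathcal E$, with row names substituted for the variables.
We still have $\lang(e[v])=\lang(e[v'])$, because $\lang$ is recognised by an algebra satisfying $\mathcal E$.
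If no instance is violated, then $H$ satisfies $\mathcal E$, and the rest of \Cref{lem:hyp} is as before.
The bound $\mu$ now grows in each round by at most the size of the largest equation.

In \Cref{lem:bisect}, take $v$ minimal with $|v|\ge|u|/(2\rho)$.
Again $|v|\le(|u|+1)/2$, so a bisection multiplies the size by at most $1-1/(2\rho)$.
Line~6 of \Cref{alg:handle} makes up to $2\rho T$ bisections, which again gain a factor of at least $2^T$.

In \Cref{lem:count}, at most $\rho\,2^\lambda T/N$ transitions over $[g]$ are not over $[h_0]$.
Hence $\log|\Refine(H_0,g)|\le(2+\rho)\lambda T$.

The other proofs are unchanged apart from constants.
The table has $\bigOh(n\,\tau(n))$ cells.
\textsc{HandleDefect} poses $\bigOh(n\,\tau(2n))=\bigOh(n\,\tau(n))$ queries in total.
\qed
\end{proof}

With one nullary symbol, $k$ unary symbols and no equations, recognisers are DFAs.

\begin{corollary}
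DFAs with $n$ states over $k$ letters can be learned in polynomial time with at most $n$ equivalence queries and $\bigOh(kn^2)$ membership queries, whatever the length of the counterexamples.
\end{corollary}

\section{Discussion}\label{sec:discussion}

Our bounds settle the worst-case number of queries up to constant factors.
We have not tried to make the running time practical.
The polynomial has a high degree, and \textsc{Predict} is only called on defects of size exponential in $T$.
An implementation would probably use bisection alone and accept the extra term $n\log m$.

The time bound uses the convention that counterexamples are written out as terms.
If the teacher may share subterms, the query bounds still hold, but our algorithm is polynomial only in the unfolded size.
We do not know whether the same query bounds can be attained in time polynomial in the compressed size.

\Cref{prop:pa} depends on saturation.
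General pomset automata can accept languages that are not recognisable, and we make no claim about membership queries for learners that submit them.
Our bounds are also stated in terms of the size of the recogniser, and they leave open the cost of learning in terms of the size of the smallest automaton.

Finally, the languages $\lang_f$ need both compositions: one to address $\Theta(n^2)$ unknowns, and the other to add them up.
The construction therefore does not apply to words.
It would be interesting to know whether every polynomial-time learner for DFAs needs $\Omega(kn^2)$ membership queries, regardless of its number of equivalence queries.

\end{document}
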